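\documentclass[a4paper,12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Highly connected snarks with small circumference ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We construct infinite classes of cyclically $5$- and $6$-edge-connected snarks in which a longest cycle contains at most $17/18+o(1)$ and $53/54+o(1)$ of the vertices, respectively.
The best bounds known before, even among all cubic graphs of these connectivities, were $21/22$ (Mazák, 2026) and $98/99$ (Máčajová and Mazák, 2013).
Both constructions use the parities with which a cycle crosses small edge cuts to force it to miss vertices.
\end{abstract}

\medskip

{\bf Classification:} 05C15, 05C38

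\section{Introduction}

High connectivity tends to produce long cycles, but for cubic graphs it is far from clear how long these cycles must be.
We write $c(G)$ for the {\it circumference\/} of a graph $G$, the largest number of vertices on a cycle of $G$.
The quantities $c(G)/|V(G)|$ and $|V(G)|-c(G)$ are called the {\it circumference ratio\/} and the {\it circumference deficit}.

A cubic graph is {\it cyclically $k$-edge-connected\/} if it has no edge cut of size less than $k$ with a cycle on each side.
A {\it snark\/} is a cyclically $4$-edge-connected cubic graph of girth at least five which has no $3$-edge-colouring.
Snarks are not Hamiltonian, and pieces of small snarks are therefore natural material for graphs with large deficit.

Máčajová and Mazák \cite{mm} obtained their bounds for cyclic connectivity $5$ and $6$ from uncolourable pieces, each of which costs a long cycle at least one vertex.
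Our pieces are smaller, and a cycle may well visit all vertices of any one of them.
Whether it can do so depends on the parity of the number of its edges in certain cuts, and we assemble the pieces so that these parities cannot be favourable too often.

Section~\ref{ratio} reviews the known bounds and provides a test for cyclic connectivity.
In Section~\ref{five} we construct cyclically $5$-edge-connected snarks of order $18m+6$ and circumference at most $17m+9$.
In Section~\ref{six} we construct cyclically $6$-edge-connected snarks of order $270m+30$ and circumference at most $265m+40$.
No proof relies on a computer.

\section{Circumference ratio and cyclic connectivity}
\label{ratio}

Let $\sigma_k$ be the {\it shortness coefficient\/} of cyclically $k$-edge-connected cubic graphs, that is, the limit inferior of their circumference ratios as the order tends to infinity.
Bondy and Simonovits \cite{bs} showed that $\sigma_3=0$.
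On the other hand, a $3$-connected cubic graph of order $n$ has a cycle of length $\Omega(n^{0.8})$ by a theorem of Liu, Yu and Zhang \cite{lyz}, which improves an earlier bound of Jackson \cite{jackson}.
Bondy conjectured that $\sigma_4>0$ (see \cite[Conjecture 1]{jackson}), and $\sigma_4\ge 3/4$ would follow from the dominating cycle conjecture.
Markstr\"om \cite{markstrom}, who proved $\sigma_4\le 12/13$, conjectured instead that $\sigma_4=0$.

Máčajová and Mazák \cite{mm} established the bounds $\sigma_4\le 7/8$, $\sigma_5\le 24/25$ and $\sigma_6\le 98/99$, and conjectured that the first of them is optimal.
Mazák \cite{mazak} has recently lowered the second to $21/22$.
We know of no improvement of the other two.
Table~\ref{table} compares these values with ours.
We do not improve the bound on $\sigma_4$.

\begin{table}[!h]
\begin{center}
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|c|c|}
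\hline
$k$ & bound in \cite{mm} & best previous bound & this paper\\\hline
4 & $7/8$ & $7/8=0.875$ \cite{mm} & --\\\hline
5 & $24/25$ & $21/22\approx 0.9545$ \cite{mazak} & $17/18\approx 0.9444$\\\hline
6 & $98/99$ & $98/99\approx 0.9899$ \cite{mm} & $53/54\approx 0.9815$\\\hline
\end{tabular}
\end{center}
\caption{Upper bounds on $\sigma_k$.}
\label{table}
\end{table}

We use three elementary facts about cubic graphs.
First, a cycle has an even number of edges in every edge cut.
Second, if we take the nonzero elements of $\mathbb Z_2\times\mathbb Z_2$ as colours, then an edge-colouring is proper exactly when the colours at each vertex sum to zero; in that case they sum to zero on every edge cut.
Third, a vertex set $S$ inducing a forest with $t$ components is left by exactly $|S|+2t$ edges.
The last fact shows that a cyclically $5$-edge-connected cubic graph with more than six vertices has girth at least five.

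A {\it $k$-pole\/} is an induced subgraph of a cubic graph together with the $k$ {\it dangling edges\/} that leave it.
A vertex incident with a dangling edge is a {\it terminal}.
We call a $k$-pole {\it solid\/} if it is connected, has at least $2k-5$ vertices, and every set of at least $k-2$ of its vertices is left by at least $k$ edges, dangling edges included.
The next lemma takes care of the connectivity of both our constructions.

\begin{lemma}
\label{connectivity}
Let $k\ge 4$, and let $G$ be a cubic graph containing two or more vertex-disjoint solid $k$-poles, called blocks. Suppose that
\begin{itemize}
\item[\rm(i)] after each block is contracted to a vertex, any two of these vertices are joined by $k$ edge-disjoint paths, and
\item[\rm(ii)] every cycle of $G$ with at most $k-3$ vertices in each block meets at least $k$ blocks.
\end{itemize}
Then $G$ is cyclically $k$-edge-connected.
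\end{lemma}

\begin{proof}
Suppose not. Then the vertices can be painted red and blue so that there is a cycle of each colour and fewer than $k$ edges are {\it mixed}, that is, have ends of different colours.
Call a colour {\it heavy\/} in a block if at least $k-2$ vertices of the block have it.
Every block has a heavy colour.

Repainting a whole block with one of its heavy colours does not increase the number of mixed edges.
Indeed, let $S$ be the set of vertices of that colour in the block, and let $S$ be left by $d$ edges inside the block and by $t$ dangling edges.
The repainting removes $d$ mixed edges and creates at most $k-t$, and $k-t\le d$ because the block is solid.

If red were heavy in one block and blue in another, we could make every block monochromatic, with these two receiving different colours. This contradicts (i).
Since there are at least two blocks, it follows that one colour, say red, is heavy in no block.
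By (ii), a red cycle in the original painting meets at least $k$ blocks.
Each of them is connected and also has a blue vertex, so each contains a mixed edge, a contradiction.
\end{proof}

\section{Cyclic connectivity five and small circumference}
\label{five}

Our first building block is the {\it Petersen negator\/} $N$, the $5$-pole that remains when a path $atb$ is removed from the Petersen graph $P$.
It is familiar from Loupekine's snarks \cite{loupekine}, and it is also the basis of the graphs in \cite{mazak}.
Explicitly, $N$ consists of a hexagon $fa_1b_1ga_2b_2$ and a vertex $r$ adjacent to $f$ and $g$; the removed vertices $a$, $b$ and $t$ were adjacent to $\{a_1,a_2\}$, $\{b_1,b_2\}$ and $r$, respectively (see Figure~\ref{figure}).
The dangling edges at $a_1,a_2$ form one {\it connector}, those at $b_1,b_2$ form the other, and the dangling edge at $r$ is {\it residual}.

The $5$-pole $N$ is solid.
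To see this, take a set of at least three of its vertices and consider the corresponding cut of $P$.
Both sides have at least three vertices, so the cut has at least five edges if one side is a forest.
Otherwise it has at least five edges because $P$ is cyclically $5$-edge-connected.

The following lemma is proved by completing paths to a Hamiltonian cycle of $P$, as in \cite[Theorem 2]{mm}.
Closely related properties of the negator are derived from colourings in \cite{mazak}.

\begin{lemma}
\label{negator}
A cycle $C$ in a cubic graph containing $N$ misses a vertex of $N$ in each of the following cases.
\begin{itemize}
\item[\rm(a)] $C$ uses exactly one edge of each connector.
\item[\rm(b)] $C$ uses the residual edge and both edges of one connector, and the latter two are not joined by a path of $C$ inside $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that $C$ contains all vertices of $N$.
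In case (a), the residual edge is unused by parity, so $C$ meets $N$ in one path from some $a_i$ to some $b_j$.
Adding $b_jbtaa_i$ gives a Hamiltonian cycle of $P$.
In case (b), we may assume that the connector in question is the one at $a_1,a_2$.
By parity, $C$ uses one edge of the other connector, and so it meets $N$ in two paths, one from some $a_i$ to $r$ and one from $a_{3-i}$ to some $b_j$.
Adding $a_1aa_2$ and $rtbb_j$ again gives a Hamiltonian cycle of $P$.
But $P$ is not Hamiltonian.
\end{proof}

For $m\ge 2$, let $\Gamma_m$ be the cubic graph with vertices $v_0,\dots,v_{2m}$ and $w_1,\dots,w_{2m-1}$ and with the following edges.
The {\it thick\/} edges are
$$
e_{-1}=v_0v_1,\qquad e_i=v_iv_{i+2}\quad(0\le i\le 2m-2),\qquad e_{2m-1}=v_{2m-1}v_{2m}.
$$
They form a cycle $v_0v_2\dots v_{2m}v_{2m-1}\dots v_3v_1$ of length $2m+1$, the {\it rim}.
The {\it thin\/} edges are the edges $v_iw_i$ for $1\le i\le 2m-1$ and the edges $s_0,\dots,s_{2m-1}$ of the path $v_0w_1w_2\dots w_{2m-1}v_{2m}$, in this order.
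They form a tree whose leaves are the vertices of the rim.
For $1\le i\le 2m-1$, the thick edges at $v_i$ are $e_{i-2}$ and $e_i$.
For $0\le j\le 2m-1$, the set
$$
K_j=\{e_{j-1},e_j,s_j\}
$$
is the edge cut separating the vertices with index at most $j$ from the others.

\begin{figure}
\begin{center}
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt},every node/.style={font=\small}]
\node[dot,label=above:$f$] (f) at (0,1.1) {};
\node[dot,label=above:$a_1$] (a1) at (-1,.55) {};
\node[dot,label=below:$b_1$] (b1) at (-1,-.55) {};
\node[dot,label=below:$g$] (g) at (0,-1.1) {};
\node[dot,label=below:$a_2$] (a2) at (1,-.55) {};
\node[dot,label=above:$b_2$] (b2) at (1,.55) {};
\node[dot,label=left:$r$] (r) at (0,0) {};
\draw (f)--(a1)--(b1)--(g)--(a2)--(b2)--(f)--(r)--(g);
\draw (a1)--++(-.55,0) (b1)--++(-.55,0) (a2)--++(.55,0) (b2)--++(.55,0) (r)--++(.55,0);
\begin{scope}[xshift=3.2cm,x=1.15cm,y=1.1cm]
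\node[dot,label=left:$v_0$] (v0) at (0,0) {};
\node[dot,label=right:$v_6$] (v6) at (6,0) {};
\foreach \i in {1,3,5} {
  \node[dot,label=below:$v_{\i}$] (v\i) at (\i,-1) {};
  \node[dot,label={[label distance=-3pt]below right:$w_{\i}$}] (w\i) at (\i,0) {};
  \draw (v\i)--(w\i);}
\foreach \i in {2,4} {
  \node[dot,label=above:$v_{\i}$] (v\i) at (\i,1) {};
  \node[dot,label=below:$w_{\i}$] (w\i) at (\i,0) {};
  \draw (v\i)--(w\i);}
\draw (v0)--(v6);
\draw[line width=1.8pt] (v0)--node[above]{$e_0$}(v2)--node[above]{$e_2$}(v4)--node[above]{$e_4$}(v6);
\draw[line width=1.8pt] (v0)--node[below left]{$e_{-1}$}(v1)--node[below]{$e_1$}(v3)--node[below]{$e_3$}(v5)--node[below right]{$e_5$}(v6);
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The negator $N$ and the graph $\Gamma_3$. Rungs are placed on $e_0$, $e_2$ and $e_4$.}
\label{figure}
\end{figure}

We build a cubic graph $G_m$ from $\Gamma_m$.
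Replace each $v_i$ by a copy $N_i$ of $N$.
The thin edge at $v_i$ becomes the residual edge of $N_i$, and the two connectors are assigned to the two thick edges at $v_i$.
Replace each thick edge by two edges joining the connectors assigned to it, paired in either way.
Finally, for each of the $m$ edges $e_0,e_2,\dots,e_{2m-2}$, subdivide both replacing edges and join the two new vertices by an edge, called a {\it rung}.
The set of two or five edges that replaces a thick edge is its {\it band}.
The order of $G_m$ is $7(2m+1)+(2m-1)+2m=18m+6$.

\begin{theorem}
\label{thm5}
For every $m\ge 2$, the graph $G_m$ is a cyclically $5$-edge-connected snark with order $18m+6$ and circumference at most $17m+9$.
Consequently, $\sigma_5\le 17/18$.
\end{theorem}

\begin{proof}
We first apply Lemma~\ref{connectivity} with the negators as blocks.
After contraction, any two negators are joined by five edge-disjoint paths: two along each arc of the rim and one in the thin tree.
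Now take a cycle with at most two vertices in each negator.
It meets some negator, since deleting all negators leaves a forest.
No vertex of $N$ has two dangling edges, so the cycle passes through this negator just once, along an edge between two terminals.
The only such edges are $a_1b_1$ and $a_2b_2$.
The cycle thus uses exactly one edge of each connector, and by parity it enters both neighbouring negators on the rim.
Repeating the argument, we see that it meets all $2m+1\ge 5$ negators.
Hence $G_m$ is cyclically $5$-edge-connected.

Uncolourability follows by Loupekine's argument.
In a $3$-edge-colouring of $N$, the colour sums of the two connectors cannot both be zero, as the residual edge has a nonzero colour.
They cannot both be nonzero either, as we could then use them on $at$ and $bt$ and colour $P$.
The two connectors at the ends of a band have the same sum.
In a colouring of $G_m$, bands with zero and nonzero sum would therefore alternate around the rim, which has odd length.

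It remains to bound the circumference.
Let $C$ be a cycle of $G_m$ missing $\delta$ vertices; we show that $\delta\ge m-3$.
We may assume that $C$ does not lie inside a negator.
The numbers of edges of $C$ in the two connectors at the ends of the band of $e_i$ have the same parity, which we denote by $p_i\in\{0,1\}$.
Let $D$ consist of the thick edges with $p_i=1$ and the thin edges used by $C$.
Every vertex of $\Gamma_m$ has even degree in $D$, so $D$ is a union of disjoint cycles, possibly empty.
A {\it gap\/} is a component of the subgraph formed by the thick edges outside $D$; it is a path or the whole rim.
Let
\begin{itemize}
\item $\alpha$ be the number of vertices $v_i$ with both thick edges in $D$,
\item $\beta$ be the number of vertices $w_i$ missed by $C$,
\item $\gamma$ be the number of gaps containing one of $e_0,e_2,\dots,e_{2m-2}$, and
\item $\tau$ be the number of cycles of $D$.
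\end{itemize}

We claim that
\begin{equation}
\label{loss}
\delta\ge\alpha+\beta+\gamma+\tau-1.
\end{equation}
Call a gap {\it used\/} if $C$ has an edge in one of its bands.
By a {\it region\/} we mean a cycle of $D$ or a used gap.
Every edge of $C$ that is not inside a negator is a thin edge or lies in a band, and so belongs to exactly one region.
Each region has at least one such edge.

Follow $C$ and observe where the region changes.
This does not happen at a vertex $w_i$ or at an end of a rung.
Nor does it happen in $N_i$ if both or neither of the thick edges at $v_i$ belong to $D$, since the residual edge is then unused and the two thick edges lie in the same cycle of $D$ or in the same gap.
So suppose that exactly one thick edge at $v_i$ belongs to $D$.
Then $C$ uses the residual edge, and $v_i$ lies on one cycle of $D$ and is an end of one gap.
The region changes in $N_i$ only if a path of $C$ inside $N_i$ joins an edge of the connector facing the gap to a dangling edge outside that connector.
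Since $C$ uses an even number of edges of that connector, Lemma~\ref{negator}(b) then applies, and $C$ misses a vertex of $N_i$.

Each negator of this last kind links just one pair of regions, and $C$ visits all regions.
The number of such negators is thus at least the number of regions minus one.
If $\gamma'$ of the $\gamma$ gaps with rungs are used, this accounts for at least $\tau+\gamma'-1$ missed vertices.
In each of the other $\gamma-\gamma'$ gaps, $C$ misses the ends of a rung.
By Lemma~\ref{negator}(a), it misses a vertex in each of $\alpha$ further negators.
Together with the $\beta$ missed vertices $w_i$, this proves (\ref{loss}).

Next we split the $m-1$ indices $i\in\{0,2,\dots,2m-4\}$ into three types.

{\it Type 1: $p_i=1$.}
If $p_{i+2}=1$, then $v_{i+2}$ is counted by $\alpha$.
Otherwise $e_{i+2}$ is the first edge of a gap, when the rim is traversed in the direction $v_0v_2v_4\dots$, and this gap is counted by $\gamma$.

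{\it Type 2: $p_i=0$ and $p_{i-1}=p_{i+1}=1$.}
Then $v_{i+1}$ is counted by $\alpha$.

Different indices of these two types give different vertices or gaps, so there are at most $\alpha+\gamma$ such indices.

{\it Type 3: $p_i$ lies in a long run}, by which we mean a maximal run of at least two zeros in the sequence $p_{-1},p_0,\dots,p_{2m-1}$.
Let $q$ be the number of long runs.
If $p_{j-1}=p_j=0$, then $s_j\notin D$ by parity, so $D$ avoids the cut $K_j$.
Hence, if $p_{j-2}=p_{j-1}=p_j=0$, then $C$ uses neither $s_{j-1}$ nor $s_j$ and misses $w_j$.
A long run of length $\ell$ therefore contributes $\ell-2$ to $\beta$, while it contains at most $\lceil\ell/2\rceil\le\ell-1$ even indices.
So there are at most $\beta+q$ indices of type 3.
Moreover, every long run provides a cut $K_j$ avoided by $D$, and between the cuts provided by two consecutive long runs there is a thick edge of $D$, hence a whole cycle of $D$.
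This gives $q\le\tau+1$.

Adding up and using (\ref{loss}), we obtain
$$
m-1\le\alpha+\gamma+\beta+\tau+1\le\delta+2.
$$
Thus $C$ has at most $18m+6-(m-3)=17m+9$ vertices.
\end{proof}

\section{Cyclic connectivity six and small circumference}
\label{six}

The negator contains $5$-cycles, so a different block is needed here.
The {\it flower snark\/} $J_5$ consists of a $5$-cycle $A=x_0x_1x_2x_3x_4$, a $10$-cycle $B=y_0y_1\dots y_4z_0z_1\dots z_4$, and five {\it centres\/} $u_0,\dots,u_4$, where $u_i$ is adjacent to $x_i$, $y_i$ and $z_i$.
A centre together with its three edges and neighbours is a {\it claw}.
The graph $J_5$ has girth five and is not $3$-edge-colourable \cite{isaacs}; in particular, it is not Hamiltonian.

Let $X$ be the $6$-pole on $18$ vertices obtained from $J_5$ by removing $x_0$ and $u_2$, which are at distance three.
The dangling edges left by $x_0$ form the {\it input triple}, and those left by $u_2$ form the {\it output triple}.
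The six terminals are distinct.
Blocks of this kind come from Kochol's method of superposition \cite{kochol,kochol118}, and superposition also underlies the bound $98/99$ in \cite{mm}.
The first assertion of the following lemma is well known; we include a proof for completeness.

\begin{lemma}
\label{flower}
The only edge cut of $J_5$ with at most five edges and a cycle on each side is the cut around $A$.
The $6$-pole $X$ is solid.
\end{lemma}

\begin{proof}
Paint the sides of such a cut red and blue, and call the edges of the cut mixed.
Each of $A$ and $B$ has an even number of mixed edges, and every claw containing both colours has a mixed edge.
Note that $A$ is the only cycle disjoint from $B$.

If $B$ is monochromatic, say blue, then $A$ is red.
Each claw then has exactly one mixed edge, so all centres are blue and we have the cut around $A$.

If $B$ has four mixed edges, then $A$ is monochromatic, say blue, and at most one claw contains both colours.
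All red vertices lie in that claw, so there is no red cycle.

Suppose that $B$ has two mixed edges.
It splits into two monochromatic paths, one of which, say the red one, has at most five vertices.
As $y_i$ and $z_i$ are antipodal on $B$, at least one of them is blue for each $i$.
If $A$ were red, all five claws would have mixed edges, giving seven mixed edges in total.
So $A$ is not red, and a red cycle must meet $B$.
This cycle leaves and re-enters $B$ through two different centres, from which it continues to $A$.
We get two mixed edges in $A$, two in $B$ and two in claws, again too many.

The $6$-pole $X$ is clearly connected.
Let $S$ be a set of at least four of its vertices, and let $T=V(J_5)\setminus S$.
If $S$ induces a forest, it is left by at least six edges.
If $T$ induces a forest, the same holds, because $T$ contains $x_0$ and $u_2$ and so is disconnected or has at least four vertices.
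If both contain cycles, it holds by the first assertion, because the cut around $A$ separates $x_0$ from $u_2$.
\end{proof}

A {\it chain\/} consists of $m$ copies of $X$ in a row, with the output triple of each copy identified with the input triple of the next one.
It has $m+1$ triples, including the two at its ends.
Let $H_m$ be the cubic graph obtained from the Petersen graph $P$ as follows.
Replace every edge by a chain and every vertex by three independent vertices.
Whenever a vertex and an edge of $P$ are incident, attach the triple at the corresponding end of the chain to the three new vertices, one edge to each.
The order of $H_m$ is $15\cdot 18m+30=270m+30$.

\begin{theorem}
\label{thm6}
For every $m\ge 6$, the graph $H_m$ is a cyclically $6$-edge-connected snark with order $270m+30$ and circumference at most $265m+40$.
Consequently, $\sigma_6\le 53/54$.
\end{theorem}

\begin{proof}
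Observe first that a cycle of $H_m$ uses either an odd number of edges from every triple of a given chain, or an even number from every triple.
We call the chain {\it odd\/} or {\it even\/} for the cycle accordingly.

We apply Lemma~\ref{connectivity} with the copies of $X$ as blocks.
The contracted graph is the union of three edge-disjoint subdivisions of $P$, each containing all contracted blocks.
Each subdivision is $2$-edge-connected, so (i) holds.
Now take a cycle with at most three vertices in each block.
It meets some block, since the other $30$ vertices are independent.
Each passage through a block takes at least two vertices, so the cycle passes through this block only once.
A path in $X$ between two terminals of the same triple has at least four vertices, as $J_5$ has girth five.
The passage therefore leads from one triple to the other.
The chain containing this block is then odd, and the cycle meets all its $m\ge 6$ blocks.
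Hence $H_m$ is cyclically $6$-edge-connected.

Suppose that $H_m$ has a $3$-edge-colouring.
All triples of a chain have the same colour sum.
If the sum were zero, each triple would have three different colours, and the colouring of $X$ would extend to $J_5$.
So every chain has a nonzero sum.
The sums of the three chains at a vertex of $P$ add up to zero, and we obtain a $3$-edge-colouring of $P$, which is impossible.

Finally, let $C$ be a cycle of $H_m$; we may assume that it does not lie inside a block.
An even number of the three chains at each vertex of $P$ are odd for $C$.
Every vertex of $P$ is thus incident with an even chain, and there are at least five even chains.

Consider an even chain, and call one of its blocks {\it full\/} if $C$ contains all its vertices.
Each triple of the chain contains zero or two edges of $C$.
If one path of $C$ inside a full block led from the input triple to the output triple, then $C$ would meet the block in exactly two paths, both of this kind.
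Together with $x_0$ and $u_2$ they would form a Hamiltonian cycle of $J_5$.
Hence $C$ always leaves a full block through the triple by which it entered.

Assume that the chain has three full blocks $X_1,X_2,X_3$, in this order.
Choose a path of $C$ inside $X_2$; by symmetry, let its ends be in the triple facing $X_1$.
Following $C$ from this path, we enter the part of the chain between $X_1$ and $X_2$, and each visit to $X_1$ or $X_2$ returns us to that part.
So $C$ never reaches $X_3$, a contradiction.

An even chain thus has at most two full blocks, and $C$ misses at least $m-2$ of its vertices.
It follows that $C$ has at most $270m+30-5(m-2)=265m+40$ vertices.
\end{proof}

Both $N$ and $X$ have fewer than seven dangling edges and contain cycles, so neither can occur in a large cyclically $7$-edge-connected graph.
The constructions above therefore leave the following question open.

\medskip

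\noindent{\bf Problem.} Is $\sigma_7<1$?

\end{document}
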